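# Generic p-adic monodromy of supersingular abelian varieties in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moqing Chen classified the $p$-adic monodromy groups of abelian surfaces over $\mathbb Q_p$ with supersingular good reduction for $p\ge7$, and found the generic group $\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$. We determine the generic group in every dimension, over every finite extension of $\mathbb Q_p$, for every $p$ and every reduction of $p$-rank zero. We deduce exactly which isogeny classes lift to a given $p$-adic field with open Galois image in $\mathrm{GSp}_{2g}$. We also extend the full classification for surfaces to $p=2,3,5$, where two new groups appear.

## 1. Introduction

Let $K/\mathbb Q_p$ have degree $n$ and residue field $\mathbb F_q$, and put $k=\overline{\mathbb Q}_p$. For an abelian variety $A/K$, let $G_A$ be the Zariski closure over $k$ of the Galois action on $V_pA$, and let $G_A^\circ$ be its neutral component.

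### Previous results

Serre [Se] treated elliptic curves, and Pink [P] showed that $G_A$ is solvable when the reduction is ordinary. Volkov characterized the filtered modules of abelian varieties over $\mathbb Q_p$ [V1] and found supersingular surfaces with non-semisimple Tate module [V2].

The strongest result I know for supersingular reduction over a fixed $p$-adic field is due to Moqing Chen [C]. For surfaces over $\mathbb Q_p$ with $p\geq7$, the group $G_A^\circ$ is one of
$$\mathbb G_m^2,\quad \mathbb G_m^3,\quad \mathbb G_a^2\rtimes\mathbb G_m^2,\quad \mathrm{GL}_2,\quad \mathrm{GL}_2\times_{\det}\mathrm{GL}_2,$$
and the last is generic when the Weil polynomial is squarefree.

Large monodromy is known to occur over finite extensions of $\breve{\mathbb Q}_p$, by Miaofen Chen [Ch], Gleason–Lim–Xu [GLX] and Fu [F]. There the residue field is algebraically closed and the Weil polynomial plays no role. Those results do not determine what happens over a fixed $K$.

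### New results

Let $A_0/\mathbb F_q$ be a polarized abelian variety of dimension $g$ and $p$-rank zero, for example a supersingular one. Let $P(T)$ be its Weil polynomial, $r$ the number of distinct roots of $P$, and $m$ their largest multiplicity. If $m\le ng/2$, then $nr\ge4$, with equality exactly when all multiplicities equal $ng/2$.

Let $\mathcal F$ be the Weil restriction to $\mathbb Q_p$ of the Lagrangian Grassmannian of $H^1_{\rm cris}(A_0)\otimes K$. Every weakly admissible $L\in\mathcal F(\mathbb Q_p)$ is the Hodge filtration of an abelian variety $A_L/K$ whose reduction is isogenous to $A_0$ (§2). We write $\mathrm{SO}_2$ for a one-dimensional torus.

**Theorem A.** *There is a dense Zariski open $\mathcal U\subset\mathcal F$ such that every $L\in\mathcal U(\mathbb Q_p)$ is weakly admissible and $G^\circ_{A_L}$ is as follows. In cases (I)–(III) it is $\mathbb G_m\cdot S(P)$, where $\mathbb G_m$ is the group of scalars and $S(P)\subset\mathrm{Sp}_{2g}$.*

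**(I)** *If $m\le ng/2$ and $nr>4$, then $S(P)=\mathrm{Sp}_{2g}$, with exactly two exceptions, in which $S(P)=\mathrm{Sp}_g\times\mathrm{Sp}_g$:*

- *(E1) $n=1$, $g=4$, $P=(T^2-p)^2(T^4+\epsilon pT^2+p^2)$ with $\epsilon\in\{0,\pm1\}$;*
- *(E2) $n=3$, $g=2$, $P=(T^2-q)^2$.*

**(II)** *If $m\le ng/2$ and $nr=4$, then $P=Q^m$ with $Q$ squarefree, and $S(P)$ is given by this table.*

| $n$ | $Q$ | $S(P)$ |
|---|---|---|
| 4 | linear | $\mathrm{SL}_2^{g}$ |
| 2 | no real root | $\mathrm{SL}_2^{g}$ |
| 2 | $T^2-q$ | $\mathrm{SL}_2^{g/2}$ |
| 1 | no real root, even | $\mathrm{SL}_2^{g}$ |
| 1 | no real root, not even | $\mathrm{Sp}_4^{g/2}$ |
| 1 | $T^4-p^2$ | $\mathrm{SL}_2^{g/2}$ |
| 1 | has real roots, not even | $\mathrm{SL}_4^{g/4}$ |

**(III)** *Suppose $m>ng/2$ and (IV) does not apply. Then $n\le2$ and $P=R^{2m/n-g}P'$, where $R$ is the monic quadratic whose roots are the roots of multiplicity $m$ (a double root if $n=2$). Either $P'=1$ or $P'$ falls under (I) or (II). We have $S(P)=S_R\times S(P')$, where $S_R=\mathrm{SL}_2$ if $n=1$ and $R$ is not even, and $S_R=\mathrm{SO}_2$ otherwise.*

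**(IV)** *Suppose $n=1$, $g$ is odd, and $P=(T^2-p)^mP_c$ with $m>g/2$. Put $h=g-m$. Then $V_pA_L$ is not semisimple, and $G^\circ_{A_L}=U\rtimes(\mathbb G_m\cdot S)$ as in the next table. Here $U_d$ is the unipotent radical of the stabilizer of an isotropic plane in $\mathrm{Sp}_d$.*

| $P_c$ | $S$ | $U$ |
|---|---|---|
| at least four distinct roots | $\mathrm{SO}_2\times\mathrm{Sp}_{4h-2}$ | $U_{4h+2}$ |
| $R^h$, with $R\ne T^2+p$ | $\mathrm{SO}_2\times\mathrm{SL}_2\times\mathrm{SL}_4^{(h-1)/2}$ | $U_6$ |
| $(T^2+p)^h$ | $\mathrm{SO}_2\times\mathrm{SL}_2^{h-1}$ | Heisenberg, dimension 3 |

The set $\mathcal U(\mathbb Q_p)$ is $p$-adically open and dense. The generic statement of [C] is the case $g=2$, $p\ge7$ of the fourth row of (II).

**Corollary B.** *Let $A_0/\mathbb F_q$ be any abelian variety of dimension $g\ge3$. There is an abelian variety over $K$ with good reduction isogenous to $A_0$ and with open Galois image in $\mathrm{GSp}_{2g}(\mathbb Q_p)$ if and only if $A_0$ has $p$-rank zero, $m\le ng/2$, $nr>4$, and (E1) does not hold.*

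*In particular, for every $p$ and every $g\ge3$, some $g$-dimensional abelian variety over $\mathbb Q_p$ with supersingular good reduction has open Galois image.*

For $g\ge3$ we do not classify the groups at non-generic points. For surfaces over $\mathbb Q_p$ we do.

**Theorem C.** *The groups $G_A^\circ$ of abelian surfaces $A/\mathbb Q_p$ with supersingular good reduction are exactly:*

- *$\mathbb G_m^2$, $\mathbb G_m^3$, $\mathrm{GL}_2$ and $\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$, for every $p$;*
- *$\mathbb G_a^2\rtimes\mathbb G_m^2$, if and only if $p\equiv1 \pmod 3$ or $p\equiv 1\pmod 4$;*
- *$\mathrm{GSp}_4$, if and only if $p\le5$;*
- *$\mathrm{GL}_2\times_{\det}\mathbb G_m^2$, if and only if $p\le3$.*

The case $p\ge7$ is due to Chen. The proof in §7 is uniform in $p$ and reads off the group from $(P,L)$.

The main tool is a cross-ratio operator attached to four Lagrangians, which produces nilpotent elements of the monodromy Lie algebra. Our irreducibility count adapts Kac's argument for the fundamental region of a quiver [Ka]. Case (II) corresponds to the four-subspace problem of Gelfand–Ponomarev. The use of rank-one elements follows Kazhdan–Margulis (see [D, §5]).

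## 2. Filtered modules

### The Tannakian setting

Normalize the valuation on $k$ by $v(q)=1$. An *object* is a finite-dimensional $k$-space $X$ with an automorphism $\Phi$ and $n$ filtrations $F_1,\dots,F_n$ which is weakly admissible. This means that
$$t_H(W):=\frac1n\sum_{i,j}j\dim\mathrm{gr}^j_{F_i}W\ \le\ t_N(W):=v(\det\Phi|_W)$$
for all $\Phi$-stable $W$, with equality for $W=X$.

Objects form a tensor category equivalent to that of crystalline representations with coefficients in $k$ ([CF], [BM, §3.1]). Indeed, if $q=p^f$, a filtered $\varphi$-module with coefficients in $k$ is a sum of $f$ spaces permuted cyclically by $\varphi$. One keeps the first, puts $\Phi=\varphi^f$, and transports the $n$ filtrations to it by powers of $\varphi$.

Let $H=H(X)\subset\mathrm{GL}(X)$ be the Tannakian group and $\mathfrak h=\mathfrak h(X)$ its Lie algebra. The pair $(H,X)$ is isomorphic to the Zariski closure of the Galois image with its representation. We use the following standard facts (compare [P, §2]).

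**(T1)** The $H$-stable subspaces are the subobjects, that is, the $\Phi$-stable subspaces with $t_H=t_N$. The $H$-linear maps are those respecting $\Phi$ and the filtrations, and they are strict. The same holds for all representations of $H$.

**(T2)** We have $\Phi\in H$, and each $F_i$ is split by a cocharacter of $H$ [Sa, IV.2].

**(T3)** The group $H/H^\circ$ is generated by $\Phi$, since its representations have trivial filtrations. So, by Clifford theory for a cyclic quotient, a simple $X$ is multiplicity free under $H^\circ$, and $\Phi$ permutes its constituents cyclically.

**(T4)** Multiplying $\Phi$ by a root of unity is a twist by a character of finite order. In particular, if $u\in\mathrm{End}_kX$ preserves the filtrations and $u\Phi=\zeta\Phi u$ for a root of unity $\zeta$, then $u$ commutes with $H^\circ$.

### Frobenius spaces

A *Frobenius space* is a symplectic space $(D,\psi)$ over $k$ with a semisimple similitude $\Phi$ of multiplier $q$, all of whose eigenvalues satisfy $0<v(\lambda)<1$. Write $m_\lambda=\dim D_\lambda$ and $\lambda'=q/\lambda$, so that $m_\lambda=m_{\lambda'}$. The *real* eigenvalues $\pm\sqrt q$ have nondegenerate eigenspaces $D_\pm$, of even dimensions $m_\pm$. For odd $n$ we also require $m_+=m_-$. A Frobenius space is determined up to isometry by its characteristic polynomial.

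The cohomology of $A_0$ gives a Frobenius space with polynomial $P$. (For odd $n$, $q$ is not a square, so $m_+=m_-$.) Moreover $\mathcal F_k$ is the variety $\mathcal F(D)$ of $n$-tuples of Lagrangians $(L_1,\dots,L_n)$. Here $L_i=F_i^1$, and the jumps are $0$ and $1$. At weakly admissible points $H\subset\mathrm{GSp}(D)$, and we write $\nu$ for the multiplier character. Let $Z$ be the centralizer of $\Phi$ in $\mathrm{Sp}(D)$.

"Generic" always means "on a dense Zariski open subset". It suffices to prove Theorem A for generic points of $\mathcal F(D)$, because intersecting Galois conjugates then gives an open set over $\mathbb Q_p$.

### Realization

We recall Volkov's argument [V1, V2], in a form valid for all $p$. Every crystalline representation with Hodge–Tate weights $0,1$ comes from a $p$-divisible group over $\mathcal O_K$ [Ki, Theorem 0.3]. For a weakly admissible Lagrangian $L$, the special fibre of this group is $A_0'[p^\infty]$ for some $A_0'$ isogenous to $A_0$. Serre–Tate theory gives a formal lift of $A_0'$. Since $\psi$ respects the filtration, a multiple of the polarization lifts, by Tate's full faithfulness theorem. So the formal lift is algebraic, and its generic fibre is $A_L$.

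Over $\mathbb Q_p$ it is enough that $L$ be Lagrangian for *some* nondegenerate alternating form of multiplier $p$. Indeed, rational polarizations are $p$-adically dense among these forms, by Tate's isogeny theorem and weak approximation. The automorphism group of the isocrystal has open orbits on the nondegenerate ones.

### Generic admissibility

Given $L_1,\dots,L_n$, put $L_{i+n}=\Phi L_i$. Call the tuple *transverse* if $L_i$ and $L_{i+1}$ are complementary for every $i$. For a $\Phi$-stable $W$, write $w=\dim W$ and $w_\lambda=\dim W_\lambda$.

**Lemma 2.1.** *A generic point of $\mathcal F(D)$ is transverse and weakly admissible, and each of its subobjects $W$ satisfies $w_\lambda=w_{\lambda'}$ and $\sum_{i=1}^n\dim(W\cap L_i)=nw/2$.*

*Proof.* Consider the condition
$$t_H(W)\le\sum_\lambda s_\lambda w_\lambda\quad\text{for all $\Phi$-stable $W$ and all } s_\lambda\in[0,1]\text{ with }s_\lambda+s_{\lambda'}=1.\tag{1}$$
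It is open, because the $\Phi$-stable subspaces form a projective variety. It is preserved by direct sums, as one sees by intersecting $W$ with one summand and projecting it to the other. Transversality has the same two properties.

Both conditions hold for general lines in a plane with eigenvalues $\lambda\ne\lambda'$. If $n\ge2$, they also hold for general lines in a plane where $\Phi=\pm\sqrt q$. If $n=1$, take in $D_+\oplus D_-$ the graph of an anti-isometry $D_+\to D_-$. This is a direct sum of planes with eigenvalues $\pm\sqrt q$, each with a non-stable line, so both conditions hold again. Thus they hold at some point of $\mathcal F(D)$, hence generically.

Taking $s_\lambda=v(\lambda)$ gives weak admissibility. For a subobject, (1) is an equality at this interior value of $s$. Its right side is affine in $s$, so it must be constant. Hence $w_\lambda=w_{\lambda'}$ and $t_H(W)=w/2$. ∎

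## 3. The cross-ratio operator and small objects

In this section the jumps are $0,1$, but no symplectic form is assumed. For a transverse tuple, let $\pi_{ij}$ be the projector onto $L_i$ along $L_j$, where $|i-j|=1$. Define
$$e=\pi_{21}-\pi_{23},\qquad f=\pi_{34}-\pi_{32},\qquad \kappa=ef.$$

**Lemma 3.1.** *Let $X$ be a semisimple transverse object. Then $\mathfrak h$ contains all $\pi_{ij}$, hence the scalars. For each eigenvalue $y\ne0$ of $\kappa$, it contains a nonzero element of square zero whose image lies in the generalized $y$-eigenspace.*

*Proof.* The group $H^\circ$ is reductive. By (T2), each $L_i$ is the weight-one space of a cocharacter $\mu_i$ with weights $0,1$. For $|i-j|=1$, the stabilizers of $L_i$ and $L_j$ in $H^\circ$ are parabolic, so they share a maximal torus. Conjugate $\mu_i$ into this torus within the stabilizer of $L_i$. Then $\mu_i$ preserves $L_j$, which must be its weight-zero space. Thus $\pi_{ij}=d\mu_i\in\mathfrak h$.

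The operator $e$ kills $L_2$ and has image in $L_2$. Hence $[[e,f],\kappa^je]=2\kappa^{j+1}e$, and so $k[\kappa]e\subset\mathfrak h$. Let $\Pi\in k[\kappa]$ be the spectral projector for $y$. Then $\Pi e$ has square zero, and it is nonzero because $\Pi ef\ne0$. ∎

In a plane, where $L_i$ has slope $u_i$, the eigenvalues of $\kappa$ are $0$ and the cross-ratio
$$\frac{(u_1-u_3)(u_2-u_4)}{(u_1-u_2)(u_3-u_4)}.\tag{2}$$
A simple plane for which (2) is nonzero has $\mathfrak h=\mathfrak{gl}_2$, by Lemma 3.1.

Suppose the eigenvalues of $\Phi$ on the plane have ratio $\zeta\ne1$. For $n=2$ and slopes $(1,t,\zeta,\zeta t)$, the value of (2) is $(1-\zeta)^2t/(\zeta(1-t)^2)$, which is nonconstant. For $n=1$ it is $2+\zeta+\zeta^{-1}$.

For the rest of this section, $n=1$ and $L=L_1$. If $\alpha\ne\beta$ have positive valuations with sum $1$, there is a unique two-dimensional object $E(\alpha,\beta)$ with these eigenvalues, and it is simple. Moreover
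$$H^\circ(E(\alpha,\beta))=\begin{cases}\mathbb G_m^2&\beta=-\alpha,\\ \mathrm{GL}_2&\text{otherwise.}\end{cases}\tag{3}$$
For the first case, use Lemma 3.1 and apply (T4) to the involution with eigenspaces $L$ and $\Phi L$.

**Lemma 3.2.** *Let $\dim X=4$, let $\Phi$ have distinct eigenvalues, and let $\Sigma\subset k$ be finite. For a generic plane $L$, the operator $\kappa$ has a simple eigenvalue outside $\Sigma$. If $X$ is a Frobenius space, the same holds for a generic Lagrangian.*

*Proof.* Let $T^4-s_1T^3+s_2T^2-s_3T+s_4$ be the characteristic polynomial. If $X=L\oplus\Phi L$, write $\Phi^2x=Cx+\Phi Bx$ for $x\in L$, with $B,C\in\mathrm{End}\,L$. In the coordinates $(x,y)\mapsto x+\Phi y$,
$$\Phi=\begin{pmatrix}0&C\\1&B\end{pmatrix},\qquad \Phi^{-1}e\Phi=\begin{pmatrix}0&B\\0&0\end{pmatrix},\qquad \Phi^{-1}f\Phi=\begin{pmatrix}0&0\\-BC^{-1}&0\end{pmatrix}.$$
So $\kappa$ is conjugate to $(-B^2C^{-1})\oplus0$.

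Put $b=\det B$. Expanding $\det(T^2-TB-C)$ gives
$$\operatorname{tr}B=s_1,\quad \operatorname{tr}C=b-s_2,\quad \operatorname{tr}(BC^{-1})=-s_3/s_4,\quad \det C=s_4.$$
Since $B^2=s_1B-b$, the eigenvalues of $-B^2C^{-1}$ are the roots of
$$s_4Y^2-(b^2-s_2b+s_1s_3)Y+b^2.$$
For all but finitely many $b$, these roots are nonzero, distinct, and not both in $\Sigma$.

The function $b$ is nonconstant. Indeed, for a cyclic vector $x$ and $L=\langle x,\Phi^2x+a\Phi x\rangle$, we have $Bx=-ax$, so $b=-a(s_1+a)$.

Finally, in a symplectic eigenbasis the Lagrangians are given by $x_{12}+x_{34}=0$ in Plücker coordinates. Their translates under the diagonal torus, which commutes with $\Phi$, are dense among all planes. ∎

**Lemma 3.3.** *Let $\dim X=4$. Suppose $\Phi$ has squarefree characteristic polynomial $Q$, whose roots have valuations in $(0,1)$ with sum $2$. Suppose all Plücker coordinates of the plane $L$ in an eigenbasis are nonzero. Then $X$ is a simple object, and the following hold.*

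1. *If $Q$ is even, then $H^\circ=\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$ and $\Phi$ exchanges the factors, unless $\Phi^4$ is scalar and $L\cap\Phi L\neq0$. In that case $H^\circ=\mathbb G_m^3$.*
2. *If $Q$ is not even and its roots split into two pairs with equal products, then $H=\mathrm{GSp}_4$.*
3. *If there is no such splitting, then $H=\mathrm{GL}_4$ for generic $L$.*

*Proof.* Stable subspaces of dimension $1,2,3$ have $t_H=0,0,1$, which is less than $t_N$. So $X$ is simple. A splitting $\lambda_i\lambda_j=\lambda_l\lambda_s$ gives a nondegenerate form $a\,e_i^*\wedge e_j^*+b\,e_l^*\wedge e_s^*$ vanishing on $L$. By (T1), $H$ consists of similitudes of this form.

(1) The roots $\pm\alpha,\pm\beta$ give two such forms $\psi_1,\psi_2$, with multipliers $\pm\alpha\beta$. Define $u$ by $\psi_2(x,y)=\psi_1(ux,y)$. It is self-adjoint, preserves $L$, and anticommutes with $\Phi$. By Schur's lemma we may assume $u^2=1$. Its eigenspaces $X_0,X_1$ are orthogonal planes exchanged by $\Phi$. By (T4), $H^\circ\subset\mathrm{GL}(X_0)\times_{\det}\mathrm{GL}(X_1)$.

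Suppose $H^\circ$ is not a torus. Its derived group is normalized by $\Phi$, so it is either $\mathrm{SL}_2^2$ or the graph of an isomorphism. A graph would give $X_0\cong X_1$ as $H^\circ$-modules, contrary to (T3). The multiplier is nontrivial on $H^\circ$ by (T2), so the inclusion is an equality.

Suppose $H^\circ$ is a torus. By (T3), $\Phi$ permutes four weight lines cyclically, so $\Phi^4$ is scalar. By (T2), $L$ is a sum of two of these lines. They are adjacent because $L\ne X_0,X_1$. Thus $L\cap\Phi L\ne0$.

Conversely, suppose $\Phi^4$ is scalar and $L\cap\Phi L\neq0$. Then $L=\langle x,\Phi x\rangle$ with $x$ cyclic. Applying (T4) to $\Phi^jx\mapsto(\sqrt{-1})^j\Phi^jx$ shows that $H^\circ$ is diagonal in this basis. It lies in $\mathrm{GSp}_4$ and contains the cocharacter $(1,1,0,0)$ and its cyclic shifts. So it has rank $3$.

(2), (3) Since $Q$ is not even, (T3) shows that $H^\circ$ is irreducible. Its derived algebra is therefore $\mathfrak{sl}_4$, $\mathfrak{sp}_4$, $\mathfrak{so}_4$, or $\mathfrak{sl}_2$ acting by $\mathrm{Sym}^3$. The cocharacter with weights $(1,1,0,0)$ excludes the last, which proves (2). In (3), $\mathfrak{sp}_4$ is impossible, because $\Phi$ would be a symplectic similitude. For generic $L$, Lemmas 3.1 and 3.2 give a nilpotent element of rank one, which excludes $\mathfrak{so}_4$. ∎

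## 4. Proof of Theorem A in case (I)

Here all $m_\lambda\le ng/2$, and the inequality is strict for at least one root.

### Step 1. Generically, $D$ is simple

A minimal nonzero subobject $W$ is either nondegenerate or isotropic, because $W\cap W^\perp$ is a subobject. Suppose $W\ne D$. Fix the numbers $w_\lambda=w_{\lambda'}$ and $l_i=\dim(W\cap L_i)$, with $\sum l_i=nw/2$ as in Lemma 2.1. There are finitely many choices.

Let $\delta$ be the dimension of the variety of such $\Phi$-stable subspaces $W$. For fixed $W$, let $c$ be the codimension of the set of tuples with the given $l_i$. It suffices to prove $\delta<c$.

Put $\theta_\lambda=w_\lambda/m_\lambda$ and $\theta=w/2g$. If $\gamma$ is strictly concave, all $\gamma(\theta_\lambda)\ge0$, and $\gamma(\theta)>0$, then
$$\sum_\lambda m_\lambda^2\gamma(\theta_\lambda)<ng^2\gamma(\theta).\tag{4}$$
Indeed, $m_\lambda\le ng/2$ and Jensen's inequality give "$\le$". Equality would force all $\theta_\lambda=\theta$, and then all $m_\lambda=ng/2$.

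If $W$ is nondegenerate, then $l_i=w/2$, so each $L_i$ splits along $W\oplus W^\perp$. Thus
$$\delta=\sum_\lambda w_\lambda(m_\lambda-w_\lambda),\qquad c=n\frac w2\Big(g-\frac w2\Big).$$
Now apply (4) with $\gamma(t)=t(1-t)$.

If $W$ is isotropic, then $\theta_\lambda\le1/2$. Take $\gamma(t)=t-\frac32t^2$. A nonreal pair $\{\lambda,\lambda'\}$ contributes $w_\lambda(m_\lambda-w_\lambda)+w_\lambda(m_\lambda-2w_\lambda)$ to $\delta$. A real root contributes $w_\lambda(m_\lambda-w_\lambda)-\binom{w_\lambda}2$. Hence
$$\delta=\sum_\lambda m_\lambda^2\gamma(\theta_\lambda)+\frac{w_++w_-}2.$$
The Lagrangians meeting $W$ in dimension $l$ have codimension $l(g-w)+l(l+1)/2$. This is convex in $l$, so
$$c\ge ng^2\gamma(\theta)+\frac{nw}4.$$
By (4), $\delta<c$ unless $n=1$ and $w_++w_->w/2$.

In that remaining case $L\cap(W_+\oplus W_-)$ contains a vector $x\ne0$. Then $\langle x,\Phi x\rangle$ is a two-dimensional subobject, so it equals $W$. Now $\delta=m_++m_--2\le g-2<g-1=c$.

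### Step 2. Generically, $\kappa$ has a simple eigenvalue outside any given finite set

This condition is open on the locus where $\kappa$ is defined, so one example suffices.

If $n\ge3$, choose $L_1$ and $L_4$ complementary. For $n=3$ this means $L_1\cap\Phi L_1=0$, which is possible by Lemma 2.1 applied with $n=1$. Decompose $D$ into orthogonal planes compatible with $L_1$ and $L_4$. Take $L_2,L_3$ to be sums of general lines, and use (2).

If $n=2$, then $r\ge3$, so $D$ has an orthogonal summand $Y$ which is a plane with nonreal eigenvalues. If $n=1$, then $r\geq5$, so $D$ has a four-dimensional orthogonal summand $Y$ with distinct nonreal eigenvalues. In both cases, fix a transverse tuple on $Y^\perp$ and vary the tuple on $Y$, using (2) or Lemma 3.2.

### Step 3. The shape of $H^\circ$

By Steps 1 and 2 and Lemma 3.1, generically $\mathfrak h$ contains the scalars and a nilpotent element of rank one. Identify $\mathfrak{sp}(D)$ with $\mathrm{Sym}^2D$. Rank-one elements are squares, and $[x^2,y^2]$ is a fixed nonzero multiple of $\psi(x,y)xy$. The set $\mathcal R=\{x:x^2\in\mathfrak h\}$ is $H$-stable and nonzero, so it spans $D$.

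Let $V$ be a maximal subspace with $\mathrm{Sym}^2V\subset\mathfrak h$. If $y\in\mathcal R$ is not orthogonal to $V$, the bracket formula gives $Vy\subset\mathfrak h$, so $y\in V$ by maximality. Thus $\mathcal R\subset V\cup V^\perp$. Consequently $V$ is nondegenerate, and every other maximal subspace lies in $V^\perp$.

The group $H$ permutes these subspaces transitively. By (T3),
$$D=D_0\perp\dots\perp D_{d-1},\qquad\Phi D_j=D_{j+1},\qquad H^\circ=\mathbb G_m\cdot\prod_j\mathrm{Sp}(D_j),$$
with indices modulo $d$. By (T2), every $L_i$ splits along this decomposition.

### Step 4. Generically, $d=1$ outside (E1) and (E2)

If a prime $\ell$ divides $d$, grouping the summands gives an orthogonal decomposition into $\ell$ summands, permuted cyclically by $\Phi$, along which all $L_i$ split. We count such decompositions, again calling the summands $D_j$.

The multiplicities $m_\lambda$ are invariant under $\ell$-th roots of unity, and $\Phi^\ell|_{D_0}$ has the eigenvalue $\lambda^\ell$ with multiplicity $m_\lambda$. So $(D_0,\Phi^\ell)$ is determined up to isometry. Hence the decompositions form a single $Z$-orbit, whose stabilizer is the centralizer of $\Phi^\ell$ in $\mathrm{Sp}(D_0)$.

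We have $2\dim Z=\sum m_\lambda^2+m_++m_-$, and the analogous formula holds for the stabilizer. Let $\delta$ be the dimension of the orbit, and let $c$ be the codimension of the tuples splitting along a fixed decomposition. With $m_*=m_{\sqrt{-q}}$, we obtain
$$2\delta=\Big(1-\frac1\ell\Big)\sum_\lambda m_\lambda^2+\begin{cases}0&\ell\text{ odd},\\ m_+-m_*&\ell=2,\end{cases}\qquad\quad 2c=\Big(1-\frac1\ell\Big)ng^2.$$
Put
$$\Delta=ng^2-\sum_\lambda m_\lambda^2=\sum_\lambda m_\lambda\Big(\frac{ng}2-m_\lambda\Big)>0.$$
Then $\delta<c$ unless $\ell=2$ and
$$\Delta\le2(m_+-m_*).\tag{5}$$

Assume $\ell=2$ and (5). Then $g=\dim D_0$ is even, and $a:=m_+=m_-$ is even and greater than $m_*$. The roots other than $\pm\sqrt{q}$ and $\pm\sqrt{-q}$ form quadruples $\pm\lambda,\pm\lambda'$ of equal multiplicity.

*Suppose $a<ng/2$.* The real roots contribute at least $2a$ to $\Delta$. So (5) forces $a=ng/2-1$ and $m_*=0$, and any other root has multiplicity $ng/2$. There is no room for a quadruple of that multiplicity. Hence $a=g$ and $(n-2)g=2$. Since $g$ is even, this is (E2).

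*Suppose $a=ng/2$.* Since $a\le g$ and $nr>4$, we have $n=1$ and $g=2a\ge4$. The quadruples have total multiplicity $2(a-m_*)$, which is positive and at most $g$. Each of their roots therefore has multiplicity at most $g/4$, and $\Delta\ge2(a-m_*)g/4$. By (5), $g=4$. There is then exactly one quadruple, of simple roots, and $m_*=0$. Its polynomial is $T^4+bT^2+p^2$ with $p\mid b$ and $|b|<2p$. This is (E1).

### Step 5. In (E1) and (E2), generically $d=2$

By Step 4, $d$ is a power of $2$. It is not divisible by $4$, because $\sqrt q$ is a root and $\sqrt{-q}$ is not. To show $d\ne1$, it suffices to find a nonzero alternating form of multiplier $-q$ vanishing on every $L_i$. By (T1) its line is $H$-stable, so that $H\ne\mathrm{GSp}(D)$.

In (E2), the alternating forms vanishing on $D_+$ and on $D_-$ have multiplier $-q$ and form a four-dimensional space. Each of the three Lagrangians imposes one linear condition.

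In (E1), write $D=D_c\perp D_+\perp D_-$. A generic $L$ is the graph of an anti-isometry $D_c\to D_+\perp D_-$, which induces a decomposition $D_c=E_+\perp E_-$. The alternating forms on $D_c$ of multiplier $-p$ form a plane. They all vanish on the bivector $\omega$ dual to $\psi|_{D_c}$, because $\Phi\omega=p\omega$.

Now $\omega=\omega_++\omega_-$, where $\omega_\pm$ spans $\Lambda^2E_\pm$. Some nonzero $\eta$ in that plane vanishes on $\omega_+$, and hence on $\omega_-$. Transport $-\eta$ to $D_+\oplus D_-$. It vanishes on $D_+$ and on $D_-$, so it has multiplier $-p$. Its direct sum with $\eta$ vanishes on $L$. This completes case (I). ∎

## 5. Proof of Theorem A in cases (II) and (III)

For Frobenius spaces $Y,Y'$ put
$$\chi(Y,Y')=\sum_\lambda\dim Y_\lambda\dim Y'_\lambda-\frac n4\dim Y\dim Y'.$$

**Lemma 5.1.** *Let $D=Y_0\perp\dots\perp Y_s$. Suppose that at some point of $\prod\mathcal F(Y_j)$ we have $\dim\mathrm{Hom}_H(Y_j,Y_l)=\chi(Y_j,Y_l)$ for all $j<l$. Then $Z\times\prod\mathcal F(Y_j)\to\mathcal F(D)$ is dominant.*

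*Proof.* The map from the off-diagonal part of $\operatorname{Lie}Z$ to the normal space of $\prod\mathcal F(Y_j)$ is the direct sum, over $j<l$, of the maps
$$\mathrm{Hom}_\Phi(Y_j,Y_l)\longrightarrow\bigoplus_{i=1}^n\mathrm{Hom}\big(L_i\cap Y_j,\ Y_l/(L_i\cap Y_l)\big).$$
The kernel is $\mathrm{Hom}_H(Y_j,Y_l)$, and the dimensions of source and target differ by $\chi(Y_j,Y_l)$. So the differential is surjective. ∎

Call a Frobenius space $Y$ *good* if it has these two properties.

- Generically $Y$ is semisimple and $\mathfrak h(Y)=k\oplus\mathfrak s$, where $\mathfrak s$ is semisimple, $Y^{\mathfrak s}=0$, and $\Phi$ permutes the simple factors of $\mathfrak s$ transitively.
- For each finite $\Sigma\subset k$, generically $\kappa$ has an eigenvalue outside $\Sigma$.

By §4, the spaces of case (I) are good.

**Lemma 5.2.** *Let $D=Y_0\perp\dots\perp Y_s$, with $Y_1,\dots,Y_s$ good and $\chi(Y_j,Y_l)=0$ for $j\ne l$. Suppose $Y_0$ is zero or generically semisimple. Then generically $D$ is semisimple and $\mathfrak h(D)\cong k\oplus\bigoplus_j\mathfrak s_j$, where $\mathfrak s_j$ is the trace-zero part of the generic $\mathfrak h(Y_j)$.*

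*Proof.* Work first at a generic point of $\prod\mathcal F(Y_j)$. Then $k\subset\mathfrak h\subset k\oplus\bigoplus\mathfrak s_j$, by Lemma 3.1 and because $H\subset\mathrm{GSp}(D)$.

For $j\ge1$, the operator $\kappa$ has a nonzero eigenvalue on $Y_j$ which occurs on no other summand. To see this, fix the other components and use the second property of good spaces. Lemma 3.1 then gives $\mathfrak h\cap\mathfrak s_j\ne0$. This intersection is normalized by $H$, which surjects onto $H(Y_j)$. So it equals $\mathfrak s_j$. Since $\mathfrak h$ also surjects onto $\mathfrak h(Y_0)$, we get $\mathfrak h=k\oplus\bigoplus\mathfrak s_j$.

In particular $\mathrm{Hom}_H(Y_j,Y_l)=0$ for $j<l$. Now apply Lemma 5.1. ∎

### Case (II)

We write $D$ as an orthogonal sum of good blocks whose polynomials are powers of $Q$. Then $\chi$ vanishes between blocks, because $nr=4$, and Lemma 5.2 gives the table.

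If $n=4$, or if $n=2$ and $Q$ has no real root, take $g$ planes. For general lines they are simple. By (2) they are good, with $\mathfrak s=\mathfrak{sl}_2$.

If $n=1$ and $Q$ has no real root, take $g/2$ blocks with polynomial $Q$. By Lemmas 3.2 and 3.3 they are good, with $\mathfrak s=\mathfrak{sl}_2^2$ if $Q$ is even and $\mathfrak s=\mathfrak{sp}_4$ otherwise.

In the remaining cases $T^2-q$ divides $Q$, so $m$ is even. Take $m/2$ blocks $Y=X\oplus X^*$, where $X$ and $X^*$ are $\Phi$-stable Lagrangians, each with polynomial $Q$. Consider the tuples $L_i=L_i'\oplus L_i''$, where $L_i'\subset X$ has half dimension and $L_i''\subset X^*$ is its annihilator.

The $Z$-translates of these tuples are dense in $\mathcal F(Y)$. Indeed, $\operatorname{Lie}Z$ is the space of quadratic forms of multiplier $q$, and the normal space to our family is $\bigoplus_i\mathrm{Sym}^2(L_i')^*\oplus\mathrm{Sym}^2(L_i'')^*$. The map between them is restriction. In eigencoordinates, the forms of multiplier $q$ on $X$ are spanned by $x_1^2,x_2^2$ if $n=2$, and by $x_1^2,x_2^2,x_3x_4$ if $n=1$. Restriction to two general lines, respectively to a general plane, is bijective. The same holds for $X^*$, so the differential is generically surjective.

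For a generic tuple in this family, $X$ is simple and $X^*\cong X^\vee\otimes\nu$. Also $\det X$ equals $\nu^{\dim X/2}$ up to a character of order two. Hence $\mathfrak h(Y)\cong\mathfrak h(X)$. By (2) and Lemmas 3.2 and 3.3, $Y$ is good, with $\mathfrak s=\mathfrak{sl}_2$ if $n=2$, with $\mathfrak s=\mathfrak{sl}_2^2$ if $Q=T^4-p^2$, and with $\mathfrak s=\mathfrak{sl}_4$ otherwise. In the last case the roots are $\pm\sqrt p,\alpha,\alpha'$ with $\alpha'\ne-\alpha$, and they admit no splitting with equal products. ∎

### Case (III)

We always have $m\le2g$, and $m\le g$ when $n$ is odd. So $m>ng/2$ forces $n\le2$. Put $a=2m/n-g$.

If $n=2$, there is a unique root of multiplicity $m$, and it is real. If $n=1$, the roots come in pairs of equal multiplicity, namely $\{\lambda,\lambda'\}$ or $\{\pm\sqrt p\}$. Exactly one pair has multiplicity $m$, and the others have multiplicity at most $g-m$. If that pair is real, then $a$ is even, because (IV) is excluded.

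In all cases $D=Y_0\perp D'$, with polynomials $R^a$ and $P'$. Put $g'=g-a$. The roots of $R$ have multiplicity exactly $ng'/2$ in $P'$, and the other roots have multiplicity at most $ng'/2$. So $D'$ is zero, or falls under (I), or is a sum of blocks as in (II). Each resulting good summand $Y$ has $\dim Y_\lambda=n\dim Y/4$ at the roots of $R$. Thus $\chi(Y_0,Y)=0$.

If $n=1$, a weakly admissible Lagrangian in $Y_0$ meets neither eigenspace. Hence $Y_0$ is a sum of copies of $E(\alpha,\beta)$, where $\alpha,\beta$ are the roots of $R$, and (3) applies. If $n=2$, then generically $Y_0=L_1\oplus L_2$ is a sum of copies of two characters. It has $H^\circ=\mathbb G_m^2$ by Lemma 3.1. Lemma 5.2 finishes the proof. ∎

## 6. Case (IV) and Corollary B

### Case (IV)

Here $m$ is even, $h$ is odd and $h<m$. Assume first that $m=h+1$.

**The semisimplification.** Write $D=D_{\rm re}\perp D_c$, with $D_{\rm re}=D_+\oplus D_-$. Generically $L\cap D_c=0$, so $L\cap D_{\rm re}$ is a line $kx$. By transversality, $x=x_++x_-$ with both components nonzero. Thus
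$$W=\langle x_+,x_-\rangle\cong E(\sqrt p,-\sqrt p)$$
is an isotropic subobject, and $D/W^\perp\cong W$. But $\mathrm{Hom}_H(W,D)\cong L\cap D_{\rm re}$ is one-dimensional. So $D$ is not semisimple, and the unipotent radical $U$ of $H$ is nontrivial.

The Frobenius space $D''=W^\perp/W$ has dimension $4h-2$ and polynomial $(T^2-p)^{h-1}P_c$. Its induced Lagrangian $L''$ is generic when $L$ is. Indeed, $Z$ is transitive on the possible vectors $x$. For fixed $x$, the map $L\mapsto L''$ is a surjection from the irreducible variety of Lagrangians with $L\cap W=kx$ onto $\mathcal F(D'')$.

If $P_c$ has at least four distinct roots, then $D''$ falls under (I) and is not exceptional. If $P_c=R^h$, then $D''$ falls under (III). It is then the sum of the two-dimensional object $E_R$ with polynomial $R$ and of $(h-1)/2$ blocks with polynomial $((T^2-p)R)^2$.

We have $H/U=H(W\oplus D'')$. In the first two rows of the table, the trace-zero part of $\mathfrak h(D'')$ is semisimple, so $W$ contributes an independent factor $\mathrm{SO}_2$. In the last row $W$ is a finite-order twist of $E_R$, so it contributes nothing new. This gives the column $S$.

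**The unipotent radical.** For a representation $N$ of $H$ put
$$\varepsilon(N)=\dim\operatorname{coker}\big(N^{\Phi=1}\to N/F^0N\big).$$
Choose a Levi decomposition $H=U\rtimes H_1$, and let $\mathfrak u=\operatorname{Lie}U$.

*Every irreducible quotient $N$ of $\mathfrak u/[\mathfrak u,\mathfrak u]$ has $\varepsilon(N)>0$.* Indeed, the surjection $H\to N\rtimes H_1$ gives a nonsplit extension $0\to N\to\widetilde N\to k\to0$. Since $\Phi$ is a semisimple element of $H$, the vector $1\in k$ has a $\Phi$-fixed lift. By strictness it also has a lift in $F^0$. If $\varepsilon(N)=0$, we can adjust the first lift to lie in $F^0$. This splits the extension by (T1), a contradiction.

The algebra $\mathfrak u$ lies in the nilradical $\mathfrak n$ of the stabilizer of $W$ in $\mathfrak{sp}(D)$. Choose an $H_1$-stable decomposition $D=(W\oplus W^*)\perp D''$. Then
$$\mathfrak n=\mathrm{Hom}_k(D'',W)\oplus(\mathrm{Sym}^2W\otimes\nu^{-1}).$$
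Inside $\mathrm{Sym}^2D$, the bracket $[wy,w'y']$ is a fixed nonzero multiple of $\psi(y,y')ww'$, for $w,w'\in W$ and $y,y'\in D''$.

The second summand has $\varepsilon=0$, because $x_+^2$ maps onto $\mathrm{Sym}^2(W/kx)$. For the first summand, the map defining $\varepsilon$ has source of dimension $2h-2$, target of dimension $2h-1$, and kernel $\mathrm{Hom}_H(D'',W)=0$. So it has $\varepsilon=1$.

Therefore exactly one irreducible $H_1$-summand $N_0$ of $\mathfrak n$, counted with multiplicity, has $\varepsilon>0$. The nonzero algebra $\mathfrak u$ is generated by an $H_1$-stable complement of $[\mathfrak u,\mathfrak u]$. Hence $\mathfrak u$ is generated by $N_0$.

If $P_c$ has at least four distinct roots, then $\mathrm{Hom}_k(D'',W)$ is irreducible and generates $\mathfrak n$. So $U=U_{4h+2}$.

If $P_c=R^h$, then $\varepsilon(\mathrm{Hom}_k(E_R,W))=1$, so this space contains $N_0$. For $R\ne T^2+p$ it is irreducible, and $U=U_6$. For $R=T^2+p$ its $\mathrm{SO}_2$-weights are $2,0,0,-2$. The weight-zero part has trivial filtration, hence $\varepsilon=0$. So $N_0$ is the sum of the other two weight lines, which $\Phi$ exchanges. Their bracket is nonzero, and $U$ is the Heisenberg group.

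**General $m$.** Write $D=Y_0\perp D'$, where $Y_0$ has polynomial $(T^2-p)^{m-h-1}$ and $D'$ is the space just treated. Generically $Y_0\cong W^{m-h-1}$, so
$$\dim\mathrm{Hom}_H(Y_0,D')=m-h-1=\chi(Y_0,D').$$
Lemma 5.1 applies. Moreover $H(Y_0\oplus D')=H(D')$, because $W\subset D'$. Theorem A is proved. ∎

### Proof of Corollary B

If $G_A=\mathrm{GSp}_{2g}$, the Lie algebra of the Galois image contains $\mathfrak{sp}_{2g}$, because a Lie algebra and its algebraic hull have the same derived algebra. The multiplier is cyclotomic, so the image is open. Theorem A(I) therefore gives sufficiency.

For necessity, positive $p$-rank makes $V_pA$ reducible, by the connected–étale sequence. In case (IV), every $L$ meets $D_{\rm re}$, which gives a two-dimensional subobject.

In the remaining excluded cases, the generic $H$ is reductive and $\mathfrak h\cap\mathfrak{sp}(D)$ is a proper nonzero submodule of $\mathfrak{sp}(D)$. So, generically, the endomorphisms of $\mathrm{Sym}^2D$ respecting $\Phi$ and the filtrations form a space of dimension at least $2$. This dimension is upper semicontinuous on $\mathcal F(D)$, so it is at least $2$ everywhere. Thus $H$ is never $\mathrm{GSp}(D)$.

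For the last assertion, apply Honda–Tate theory to $(T^2+p)(T^4+p^2)^{(g-1)/2}$ for odd $g$, and to $(T^2+p)^2(T^4+p^2)^{g/2-1}$ for even $g$. ∎

## 7. All supersingular surfaces over $\mathbb Q_p$

Let $n=1$ and $g=2$, and let $L$ be any weakly admissible Lagrangian. All roots of $P$ are $\sqrt p$ times roots of unity.

If $P$ has a repeated root, then $P=R^2$ and $D\cong E_R^2$, as in case (III). By (3), $H^\circ$ is $\mathbb G_m^2$ if $R$ is even, and $\mathrm{GL}_2$ otherwise.

Now let $P$ be squarefree. Take a symplectic eigenbasis with $\lambda_1\lambda_2=\lambda_3\lambda_4=p$, so that the Plücker coordinates of $L$ satisfy $x_{12}+x_{34}=0$. For $\{i,j,l,s\}=\{1,2,3,4\}$, the plane $\langle e_i,e_j\rangle$ is a subobject exactly when $x_{ls}=0$. Subobjects have even dimension, because $t_N=w/2$ must be an integer. So two such planes cannot meet in a line. This leaves three cases.

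**(a) No coordinate vanishes.** Lemma 3.3 gives $\mathrm{GSp}_4$ if $P$ is not even. It gives $\mathbb G_m^3$ if $P=T^4+p^2$ and $L\cap\Phi L\ne0$. Otherwise it gives $\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$.

**(b) Two complementary coordinates vanish.** Then $D=E\oplus E'$, with eigenvalue ratios $\zeta$ and $\zeta'$. If $\zeta'=\zeta^{\pm1}$, then $E'$ is a finite-order twist of $E$, and $H^\circ$ is given by (3).

Otherwise we may assume $\zeta\ne-1$. The eigenvalue $2+\zeta+\zeta^{-1}$ of $\kappa$ is nonzero and occurs only on $E$. So $\mathfrak{sl}(E)\subset\mathfrak h$, by Lemma 3.1 and (3). The characters $\det E$ and $\det E'$ agree on $H^\circ$. Hence $H^\circ=\mathrm{GL}_2\times_{\det}H^\circ(E')$.

The group $\mathrm{GL}_2\times_{\det}\mathbb G_m^2$ thus occurs exactly when one ratio is $-1$ and the other is not. In that case $P$ is not even. The two opposite roots must then have product $p$, since otherwise their images under $\lambda\mapsto p/\lambda$ would be the other two roots. So $P=(T^2+p)(T^2-aT+p)$ with $p\mid a$ and $0<|a|<2\sqrt p$. This forces $p\le3$.

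**(c) Exactly one coordinate vanishes.** There is a unique proper nonzero subobject $X$, which is therefore defined over $\mathbb Q_p$. Let $\alpha,\beta$ be its eigenvalues and put $\zeta=\alpha/\beta\neq1$. The relation $x_{12}+x_{34}=0$ shows that $\alpha\beta\ne p$.

We claim $\zeta=-1$. We have $\alpha+\beta\in p\mathbb Z_p$ and
$$(\alpha+\beta)^2=\alpha\beta\,(1+\zeta)^2/\zeta,$$
so $v(1+\zeta)\ge1/2$. If $\zeta\ne-1$, then either $p=2$ and $-\zeta$ has order $4$, or $p=3$ and $-\zeta$ has order $3$. In both cases $(1+\zeta)^2/\zeta=p$. Also $\alpha\beta/p$ is a root of unity in $\mathbb Q_p$ other than $1$, so it equals $-1$. Then $-p^2$ is a square in $\mathbb Q_2$ or $\mathbb Q_3$, which is false. This proves the claim.

Thus $P=T^4+\epsilon pT^2+p^2$, and $\alpha^2/p\in\mathbb Q_p$ is a root of $T^2+\epsilon T+1$. Hence $p\equiv1\pmod3$ or $p\equiv1\pmod4$.

The two nondegenerate forms used in Lemma 3.3(1) still exist, and they give $u$ as there. The endomorphism $u^2$ is diagonal in the eigenbasis and $D$ is indecomposable, so $u^2$ is scalar. Hence $H^\circ\subset\mathrm{GL}(D_0)\times_{\det}\mathrm{GL}(D_1)$, where $\Phi$ exchanges the eigenplanes $D_0,D_1$ of $u$. Each $D_j$ meets $X$ in an $H^\circ$-stable line, with character $\chi_j$, say.

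Since $D/X$ is a finite-order twist of $X$, the reductive quotient of $H^\circ$ is $\mathbb G_m^2$, and $\nu=\chi_0\chi_1$ on $H^\circ$. The unipotent radical is a nontrivial subgroup of $\mathbb G_a\times\mathbb G_a$. The torus acts on the two factors by the distinct characters $\chi_0/\chi_1$ and $\chi_1/\chi_0$, and $\Phi$ exchanges them. So $H^\circ=\mathbb G_a^2\rtimes\mathbb G_m^2$.

**Occurrence.** For $p\ge7$, every supersingular Weil polynomial of degree $4$ over $\mathbb F_p$ is even [C, §3.1]. So $\mathrm{GSp}_4$ requires $p\le5$. By §2, the following data realize all the groups listed in Theorem C.

- $\mathrm{GSp}_4$: take a generic $L$, with $P=(T^2+p)(T^2+pT+p)$ for $p\le3$, and with $P=T^4+5T^3+15T^2+25T+25$ for $p=5$.
- $\mathrm{GL}_2\times_{\det}\mathrm{GL}_2$: take a generic $L$, with $P=T^4+p^2$.
- $\mathbb G_m^3$: take $L=\langle1,T\rangle$ in $\mathbb Q_p[T]/(T^4+p^2)$, with $\varphi=T$.
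- $\mathrm{GL}_2$: let $F=\mathbb Q_p[b]/(b^2-2p)$. On $F^2$, let $\varphi$ be the companion matrix of $T^2-bT+p$, let $L$ be the first coordinate axis, and let $\psi=\mathrm{Tr}_{F/\mathbb Q_p}\circ\det$.
- $\mathbb G_m^2$ and $\mathrm{GL}_2\times_{\det}\mathbb G_m^2$: take products of elliptic curves with Frobenius traces $(0,0)$ and, for $p\le3$, $(0,p)$.
- $\mathbb G_a^2\rtimes\mathbb G_m^2$: choose $\epsilon$ so that $T^4+\epsilon pT^2+p^2=(T^2-a)(T^2-a')$ over $\mathbb Q_p$. Following [V2], take $L=\langle x,\,x'+\varphi x\rangle$, where $x,x'\neq0$ satisfy $\varphi^2x=ax$ and $\varphi^2x'=a'x'$. This is a nonsplit extension of weakly admissible modules.

This proves Theorem C. ∎

## References

[BM] C. Breuil, A. Mézard, *Multiplicités modulaires et représentations de $\mathrm{GL}_2(\mathbb Z_p)$ et de $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ en $\ell=p$*, Duke Math. J. 115 (2002).

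[C] Moqing Chen, *Monodromy groups of supersingular abelian surfaces over $\mathbb Q_p$*, arXiv:2511.22811.

[Ch] Miaofen Chen, *Composantes connexes géométriques de la tour des espaces de modules de groupes $p$-divisibles*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

[CF] P. Colmez, J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. 140 (2000).

[D] P. Deligne, *La conjecture de Weil I*, Publ. Math. IHÉS 43 (1974).

[F] Y. Fu, *Towards the $p$-adic nowhere density conjecture of Hecke orbits*, arXiv:2506.06932.

[GLX] I. Gleason, D. G. Lim, Y. Xu, *The connected components of affine Deligne–Lusztig varieties*, arXiv:2208.07195.

[Ka] V. Kac, *Infinite root systems, representations of graphs and invariant theory*, Invent. Math. 56 (1980).

[Ki] M. Kisin, *Crystalline representations and $F$-crystals*, in Algebraic Geometry and Number Theory, Progr. Math. 253 (2006).

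[P] R. Pink, *$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford–Tate conjecture*, J. Reine Angew. Math. 495 (1998).

[Sa] N. Saavedra Rivano, *Catégories tannakiennes*, Lecture Notes in Math. 265 (1972).

[Se] J.-P. Serre, *Abelian $\ell$-adic representations and elliptic curves*, Benjamin, 1968.

[V1] M. Volkov, *A class of $p$-adic Galois representations arising from abelian varieties over $\mathbb Q_p$*, Math. Ann. 331 (2005).

[V2] M. Volkov, *Abelian surfaces with supersingular good reduction and non semisimple Tate module*, arXiv:2301.05564.
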